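\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On tenth-order like identities of prime degree]{On tenth-order like identities of prime degree and Ramanujan's fifth- and seventh-order mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks

\begin{document}

\subjclass[2020]{11F11, 11F27, 11F37}
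\keywords{mock theta functions, theta functions, modular units, Ramanujan's lost notebook}

\begin{abstract}
Four of Ramanujan's tenth-order identities use cube roots of unity to turn mock theta functions into a single theta quotient. We ask which primes $p$ can take the place of $3$. We find and prove identities with $p=7$ for Ramanujan's fifth-order functions, with $p=5$ for his seventh-order functions, and with $p=11$ and $p=13$ for related infinite products. We then treat all mock modular forms of weight $1/2$ and level prime to $p$ that have a pole at a cusp. We show that for $p\ge7$ the product side of any such identity is a modular function times a unary theta series in $q^p$, and that $p\le 37$. If the theta series is a triple product or a quintuple product, as it is in all our examples, then $p\le13$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\tau$ lies in the upper half-plane $\mathbb{H}$ and $q:=e^{2\pi i\tau}$. We write
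\begin{gather*}
(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix),\qquad
\Theta(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,\\
Q(x;q):=(q)_\infty\frac{\Theta(x^2;q)}{\Theta(x;q)}=\Theta(qx^3;q^3)+x\,\Theta(q^2x^3;q^3)
\end{gather*}
for the $q$-Pochhammer symbol, the triple product and the quintuple product. We abbreviate $\Theta_{a,m}:=\Theta(q^a;q^m)$, $\oT_{a,m}:=\Theta(-q^a;q^m)$ and $\Theta_m:=(q^m;q^m)_\infty$. The coefficient of $q^n$ in a series $f$ is denoted by $f[n]$.

The lost notebook contains six identities for the tenth-order mock theta functions. The first one involves
\[
\phi_{10}(q):=\sum_{n\ge0}\frac{q^{\binom{n+1}2}}{(q;q^2)_{n+1}},\qquad
\psi_{10}(q):=\sum_{n\ge0}\frac{q^{\binom{n+2}2}}{(q;q^2)_{n+1}}
\]
and a primitive cube root of unity $\omega$:
\begin{equation}\label{eq:tenth}
q^{2}\phi_{10}(q^9)-\frac{\psi_{10}(\omega q)-\psi_{10}(\omega^2 q)}{\omega-\omega^2}
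=-q\frac{\Theta_{1,2}}{\Theta_{3,6}}\frac{\Theta_{3,15}\Theta_{6}}{\Theta_{3}}.
\end{equation}
Keeping only the exponents congruent to $2$ modulo $3$ brings it to the form
\begin{equation}\label{eq:model}
\phi_{10}(q^3)+\sum_{n}\psi_{10}[3n+2]q^n=2\,\oT_{3,12}\frac{\Theta_{1,5}}{\Theta_{1,2}}.
\end{equation}
Identity \eqref{eq:tenth} and its companions were established by Choi \cite{C1,C2}, and shorter proofs are due to Zwegers \cite{Zw2} and Mortenson \cite{M1}. Andrews and Berndt \cite[p.~396]{ABV} argue that some general insight must lie behind Ramanujan's list. Mortenson \cite{M2} asked which other mock theta functions have combinations that collapse to a single theta quotient, and found many examples of orders two, six and eight. See \cite{AM,GN} for further work. The identities in \cite{M2} rest on dissections modulo $2$ and $3$.

Our first result shows that four functions from Ramanujan's last letter to Hardy satisfy identities like \eqref{eq:model} with $7$ in place of $3$. Their definitions are recalled in Section~\ref{sec:more}.

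\begin{theorem}\label{thm:fifth}
The fifth-order mock theta functions $\phi_0$, $\phi_1$, $\psi_0$, $\psi_1$ satisfy
\begin{align}
\sum_n\phi_1[7n]q^n+\phi_0(q^7)&=\oT_{7,14}\frac{\Theta(q^2;-q^5)}{\Theta_2},\label{eq:5a}\\
\sum_n\phi_0[7n+1]q^n-q^{-3}\phi_1(q^7)&=\oT_{7,14}\frac{\Theta(-q;-q^5)}{\Theta_2},\label{eq:5b}\\
\sum_n\psi_1[7n+6]q^n-q^{-1}\psi_0(q^7)&=2\,\oT_{7,28}\frac{\Theta_{4,10}}{\Theta_1},\label{eq:5c}\\
\sum_n\psi_0[7n+2]q^n+q\,\psi_1(q^7)&=2q\,\oT_{7,28}\frac{\Theta_{2,10}}{\Theta_1}.\label{eq:5d}
\end{align}
Moreover, with $\zeta:=e^{2\pi i/7}$,
\begin{equation}\label{eq:5e}
\phi_0(q^{49})+\phi_1(q)+\frac1{i\sqrt7}\sum_{k=1}^6\leg k7\phi_1(\zeta^kq)=\oT_{1,2}\frac{\Theta(q^{14};-q^{35})}{\Theta_{14}}.
\end{equation}
\end{theorem}

How far can this go? To make the question precise, put $\theta(\tau):=\sum_{n\in\Z}e^{\pi in^2\tau}$. We say that a function $h$ of weight $k\in\frac12\Z$ has \emph{level} $N$, where $8\mid N$, if $h/\theta^{2k}$ is invariant under $\Gamma(N)$. A \emph{mock form} is a harmonic Maass form of weight $1/2$ and some level whose shadow is a cusp form, possibly zero. We identify it with its holomorphic part. By Zwegers \cite{Zw1}, the classical mock theta functions are mock forms up to rational powers of $q$. A \emph{theta quotient} is a weakly holomorphic modular form of some level with no zero in $\mathbb H$. This includes every quotient of theta functions at torsion points, with any number of factors.

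Let $F$ be a mock form of level $N$ and let $p\nmid N$ be an odd prime. Choose $\gamma_1\in\SL_2(\Z)$ with $\gamma_1\equiv\sm p00{1/p}\pmod N$, and put $F^\flat:=\theta\cdot(F/\theta)\circ\gamma_1$. If $F^\flat=\sum a(n)q^n$, where $n$ runs over $\frac1N\Z$, we define
\begin{equation}\label{eq:D}
D^{\pm}F:=F(p\tau)\pm\sum_na(pn)q^n.
\end{equation}
We say that $F$ has a \emph{tenth-order like identity of degree $p$} if $D^+F$ or $D^-F$ is a theta quotient. For $p=3$ and $F=q^{1/5}\phi_{10}$ one has $F^\flat=\pm q^{-1/5}\psi_{10}$, and we recover \eqref{eq:model}. If the shadow of $F$ is nonzero, no constant other than $\pm1$ can make \eqref{eq:D} modular; see Lemma~\ref{lem:D}.

On the right-hand sides of \eqref{eq:model}--\eqref{eq:5d}, the prime $p$ enters only through one theta function of $q^p$. This is forced.

\begin{theorem}\label{thm:structure}
Let $F$ be a mock form of level prime to $p$, and suppose that $D^\varepsilon F$ is a theta quotient. Then
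\begin{equation}\label{eq:AB}
D^\varepsilon F=A(\tau)B(p\tau),
\end{equation}
where $A$ and $B$ are theta quotients of level prime to $p$, the weight of $A$ is an integer, and $B$ is holomorphic at the cusps. If $p\ge7$, then $A$ has weight $0$ and $B$ is a linear combination of unary theta series of weight $1/2$.
\end{theorem}

We call $B$ \emph{classical} if it equals $cq^{\lambda}\Theta(x;y)$ or $cq^\lambda Q(x;y)$, where $x=\zeta_1q^r$ and $y=\zeta_2q^m$. Here $\zeta_1,\zeta_2$ are roots of unity of order prime to $p$, and $r$, $m$, $1/m$ are rational with denominators prime to $p$.

\begin{theorem}\label{thm:bound}
Let $F$ be a mock form of level prime to $p$ with a pole at some cusp; this includes every mock form with nonzero shadow. Suppose that $F$ has a tenth-order like identity of degree $p$.
\begin{enumerate}
\item We have $p\le37$.
\item If the factor $B$ in \eqref{eq:AB} is classical, then $p\le13$.
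\end{enumerate}
\end{theorem}

No assumption is made on the size of the level, on the orders of the poles, or on the number of theta factors. The pole is needed, since $D^+\theta=2\theta(p\tau)$ for all $p$. Part (2) is sharp: by \eqref{eq:model} and Theorems \ref{thm:fifth}, \ref{thm:seventh} and \ref{thm:products}, each of the degrees $3,5,7,11,13$ occurs with $B$ classical. We know of no holomorphic theta quotient of weight $1/2$ that is not a triple or quintuple product, but we have not proved that none exists. This is why the primes $17\le p\le37$ remain in part (1). The theorems do not address primes dividing the level, which is the setting of the identities in \cite{M2}.

To our knowledge the results above are new, but several ingredients are known. Chen, Chen and Garvan \cite{CCG} study the combination \eqref{eq:D} for the third-order function $f(q)$ and prove that it is modular. Andersen \cite{An} proved the mock theta conjectures by comparing vector-valued forms, and we prove our identities in the same spirit. The interplay between Hecke operators and Galois conjugation of the $S$-matrix appears in \cite{HW}. Results characterizing theta series by restrictions on their exponents go back to Vign\'eras \cite{Vi}. The gluing step in Proposition~\ref{prop:factor} is the usual proof of Ihara's lemma.

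Section \ref{sec:more} lists the functions we use and states the identities of degrees $5$, $11$ and $13$. Section \ref{sec:prelim} collects known facts and the basic properties of $D^\pm$. Section \ref{sec:techid} gives a criterion for an identity to hold, and Section \ref{sec:techbound} analyzes an arbitrary identity. The explicit identities are proved in Sections \ref{sec:fifth} and \ref{sec:others}, and Theorems \ref{thm:structure} and \ref{thm:bound} in Section \ref{sec:main}.

\section{Mock theta functions and additional results}\label{sec:more}

We use the following functions of Ramanujan.

\smallskip
\noindent{\bf `fifth-order' functions}
\begin{align*}
\phi_0(q)&:=\sum_{n\ge0}q^{n^2}(-q;q^2)_n,&\phi_1(q)&:=\sum_{n\ge0}q^{(n+1)^2}(-q;q^2)_n,\\
\psi_0(q)&:=\sum_{n\ge0}q^{\binom{n+2}2}(-q)_n,&\psi_1(q)&:=\sum_{n\ge0}q^{\binom{n+1}2}(-q)_n.
\end{align*}

\noindent{\bf `seventh-order' functions}
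\[
\mathcal F_0(q):=\sum_{n\ge0}\frac{q^{n^2}}{(q^{n+1})_n},\qquad
\mathcal F_1(q):=\sum_{n\ge1}\frac{q^{n^2}}{(q^{n})_n},\qquad
\mathcal F_2(q):=\sum_{n\ge0}\frac{q^{n^2+n}}{(q^{n+1})_{n+1}}.
\]

The seventh-order functions do not appear in the lost notebook, and Ramanujan wrote that they are not related to each other. Garvan \cite{Ga} found relations among their coefficients by means of Hecke-type sums. To obtain tenth-order like identities, we add to each function a product that removes one family of its singularities, in the spirit of Selberg \cite{Sel}:
\begin{align*}
G_0(q)&:=\mathcal F_0(q^4)+q(-q^2;q^2)_\infty\Theta_{2,14},\\
G_1(q)&:=\mathcal F_1(q^4)+q(-q^2;q^2)_\infty\Theta_{4,14},\\
G_2(q)&:=\mathcal F_2(q^4)+q^{-1}(-q^2;q^2)_\infty\Theta_{6,14}.
\end{align*}
Thus $\mathcal F_i(q^4)$ is the even part of $G_i(q)$.

\begin{theorem}\label{thm:seventh} We have
\begin{align}
\sum_nG_1[5n]q^n+G_0(q^5)&=\oT_{5,10}\frac{Q(q^3;q^{14})}{\Theta_4},\label{eq:7a}\\
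\sum_nG_2[5n-1]q^n-q^{-3}G_1(q^5)&=\oT_{5,10}\frac{Q(q;q^{14})}{\Theta_4},\label{eq:7b}\\
\sum_nG_0[5n+3]q^n+q^{5}G_2(q^5)&=\oT_{5,10}\frac{Q(q^5;q^{14})}{\Theta_4}.\label{eq:7c}
\end{align}
\end{theorem}

The two largest degrees are attained by mock forms with zero shadow.

\begin{theorem}\label{thm:products}
Let $P_s(q):=(-q;q^2)_\infty\Theta_{7-s,14}$. We have
\begin{align}
\sum_nP_3[11n-1]q^n+P_1(q^{11})&=\oT_{11,22}\frac{\Theta(-q^3;-q^7)}{\Theta_2},\label{eq:11}\\
\sum_nP_1[13n-1]q^n+P_1(q^{13})&=\oT_{13,26}\frac{Q(q;-q^7)}{\Theta_2}.\label{eq:13}
\end{align}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We put $e(x):=e^{2\pi ix}$, $u:=e^{\pi i\tau}$, $\eta:=q^{1/24}(q)_\infty$, $S:=\sm0{-1}10$ and $T:=\sm1101$. The sign $\doteq$ means equality up to a nonzero constant. A rational number is \emph{$p$-integral} if its denominator is prime to $p$, and a \emph{$p$-unit} if its numerator is too.

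For $h$ of weight $k$ and $\alpha=\sm abcd$ of positive determinant, put $h|\alpha:=(c\tau+d)^{-k}h(\alpha\tau)$, with any branch. The theta group $\Gamma_\theta=\langle S,T^2\rangle$ has the two cusps $\infty$ and $1$. It acts in weight $1/2$ by
\[
h\|\gamma:=\theta\cdot(h/\theta)\circ\gamma,\qquad\text{so that}\quad h\|S=(-i\tau)^{-1/2}h(-1/\tau).
\]
For $\gamma\in\SL_2(\Z)$ the function $\theta|\gamma$ has level $8$. Hence $h|\gamma$ has level $N$ whenever $h$ has. We write $\ord h$ for the least exponent of $q$ in the holomorphic part of $h$. The mean of a function on $\SL_2(\Z/N\Z)$ is denoted by $\langle\,\cdot\,\rangle$. By the valence formula, a theta quotient of weight $k$ satisfies $\langle\ord h|\gamma\rangle=k/12$.

We need the following known results.

\begin{proposition}\label{prop:known}\hfill
\begin{enumerate}
\item[(a)] \cite[Proposition 3.5]{BF} A mock form with no pole at any cusp is a holomorphic modular form.
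\item[(b)] \cite{SS} A holomorphic form of weight $1/2$ and level $N$ is a linear combination of unary theta series. Its exponents have the form $tn^2$, where $n\in\Z$ and $t>0$ is a rational number composed of primes dividing $N$.
\item[(c)] \cite{Ab,KS} A nonconstant modular function $A$ for $\Gamma(N)$ has degree at least $\lambda/24$ times the index of $\Gamma(N)$ in $\mathrm{PSL}_2(\Z)$, where $\lambda=975/4096$. If $A$ is holomorphic on $\mathbb H$, this says that $\langle\max(0,-\ord A|\gamma)\rangle\ge325/32768$.
\item[(d)] \cite[\S1.6]{Ka}, \cite{St} Let $\mathfrak p\nmid N$ be a prime of $\Q(\zeta_N)$. Let $h$ be a holomorphic form of integral weight $w$ for $\Gamma(N)$ such that all $h|\gamma$ have $\mathfrak p$-integral coefficients. If one $h|\gamma$ is nonzero modulo $\mathfrak p$, then all are, and the mean order of their reductions is at most $w/12$.
\item[(e)] \cite[Chapter 2]{KL} Call a product of rational powers of $\eta$ and of Siegel functions $g_a$, $a\in\frac1N\Z^2\setminus\Z^2$, a \emph{Siegel product} of level $N$. Any rational orders at the cusps of $\Gamma(N)$ are attained by some Siegel product.
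\end{enumerate}
\end{proposition}

The product formula for $g_a$ shows that a Siegel product has at each cusp an expansion $cq^\lambda(1+\cdots)$. The series in parentheses has coefficients in $\Q(\zeta_N)$, and $c$ is an algebraic number that is a unit at all primes not dividing $N$.

Part (a) justifies identifying a mock form with its holomorphic part. Indeed, if the holomorphic part of $h$ vanishes, then $h$ is the nonholomorphic Eichler integral of a cusp form. So $(\operatorname{Im}\tau)^{1/4}|h|$ is bounded, $h$ has no poles, and $h=0$.

\begin{proposition}\label{prop:Sk}
Let $C$ be a cusp form of weight $1/2$ and some level that is not a multiple of $\eta$. Then the exponent $1/(4L)$ occurs in $C|\gamma$ for some $\gamma\in\SL_2(\Z)$ and some integer $L\ge10$.
\end{proposition}

\begin{proof}
By Skoruppa \cite[S\"atze 1.8 and 5.2]{Sk}, the space of all holomorphic forms of weight $1/2$ is the direct sum of pairwise inequivalent irreducible modules $\mathcal T_{L,f}$ for the metaplectic modular group. Here $L\ge1$, and $f$ is a squarefree divisor of $L$ with an even number of prime factors. The module $\mathcal T_{L,f}$ consists of the series $\sum_{x\in\Z}\varphi(x)q^{x^2/4L}$, where the function $\varphi$ on $\Z/2L\Z$ is orthogonal to those coming from the indices $L/d^2$, $d>1$, is odd at the primes dividing $f$, and is even at the other primes. Each $\mathcal T_{L,f}$ contains a series with $\varphi(1)\neq0$, and $\mathcal T_{L,1}$ contains one with $\varphi(0)\ne0$.

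The translates of $C$ therefore span a sum of modules $\mathcal T_{L,f}$ with $f>1$. Such an $L$ has two distinct prime factors. Since $\mathcal T_{6,6}=\mathbb C\eta$, some $L\ge10$ occurs.
\end{proof}

We now turn to $D^\pm$. For $h=\sum a(n)q^n$ of level $N$ prime to $p$ and $r\in\mathbb F_p$, put
\[
h_{[r]}:=\sum_{n\equiv r\ (\mathrm{mod}\ p)}a(n)q^{n/p},
\]
and treat a nonholomorphic part in the same way. Thus $D^\pm F=F(p\tau)\pm F^\flat_{[0]}$. Let $\mathcal C_\pm$ be the set of $r$ with $\leg{2r}p=\pm1$. So $\mathcal C_+$ collects the terms whose exponent of $u$ is a nonzero square modulo $p$.

Put $\Gamma_0:=\Gamma(N)\cap\Gamma_0(p)$, and fix $\gamma_0=\sm abcd\in\Gamma(N)$ with $\gamma_0\equiv S\pmod p$. We may take $\gamma_1=\sm{pa}bc{d/p}$, and then
\begin{equation}\label{eq:g0}
p\,\gamma_0\tau=\gamma_1(\tau/p).
\end{equation}
The transformation law of $\theta$ shows that $\theta(p\tau)\|\gamma_0=\kappa\,\theta(\tau/p)$, where $\kappa\sqrt p$ is a root of unity. It also shows that $\theta(p\tau)$ transforms under $\Gamma_0$ by the character $\leg dp$.

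\begin{lemma}\label{lem:D}
Let $F$ be a mock form of level $N$. The group $\Gamma(N)/\Gamma(Np)=\SL_2(\mathbb F_p)$ acts through $\|$ on the span $V(F)$ of $F(p\tau)$ and the $F^\flat_{[r]}$. There are two irreducible representations $W_\pm$, independent of $F$, such that $\frac12D^\pm F$ is the $W_\pm$-isotypic component of $F(p\tau)$. We have
\begin{equation}\label{eq:S}
(D^\varepsilon F)\|\gamma_0=\kappa\Big(\varepsilon D^\varepsilon F+2\sum_{r\in\mathcal C_\varepsilon}F^\flat_{[r]}\Big).
\end{equation}
If $D^\varepsilon F\neq0$, then $F^\flat_{[r]}\ne0$ for all $r\in\mathcal C_\varepsilon$. If $F(p\tau)+cF^\flat_{[0]}$ is modular for some $c\ne\pm1$, then so is $F$.
\end{lemma}

\begin{proof}
The function $F(p\tau)$ transforms under $\Gamma_0$ by $\leg dp$. By \eqref{eq:g0},
\[
F(p\tau)\|\gamma_0=\kappa F^\flat(\tau/p)=\kappa\sum_rF^\flat_{[r]}.
\]
Let $I$ be the unitary representation of $\SL_2(\mathbb F_p)$ induced from the character $\leg dp$, with standard generator $e_\infty$ of norm $1$. Write $e_\infty\|\gamma_0=\kappa\sum_re_r$, where $T^N$ acts on $e_r$ by $e(Nr/p)$. Since $|\kappa|=p^{-1/2}$, the vectors $e_\infty,e_r$ form an orthonormal basis. The map $I\to V(F)$ given by $e_\infty\mapsto F(p\tau)$ and $e_r\mapsto F^\flat_{[r]}$ is equivariant.

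The representation $I$ is the sum of two inequivalent irreducible representations of dimension $(p+1)/2$ \cite[\S5.2]{FH}. To locate them, take $F=\theta$. The kernel of $I\to V(\theta)$ is spanned by $e_\infty-e_0$ and the $e_r$ with $r\in\mathcal C_-$. Call it $W_-$. Its orthogonal complement $W_+$ is spanned by $e_\infty+e_0$ and the $e_r$ with $r\in\mathcal C_+$.

So $e_\infty$ projects to $\frac12(e_\infty\pm e_0)$, and projecting $e_\infty\|\gamma_0$ gives \eqref{eq:S}. A nonzero equivariant map on $W_\varepsilon$ is injective. Finally, $e_\infty+ce_0$ generates $I$ when $c\neq\pm1$.
\end{proof}

For $\alpha=\sm abcd$ we put $\alpha^+:=\sm a{pb}{c/p}d$, so that $h(p\tau)|\alpha=(h|\alpha^+)(p\tau)$.

\begin{lemma}\label{lem:move}
Let $\alpha$ have $p$-integral entries, with $p\mid c$ and with $\det\alpha$ a positive $p$-unit. Then $(D^\varepsilon F)|\alpha=D^{\varepsilon'}(F|\alpha^+)$ for some sign $\varepsilon'$. If $\alpha\equiv1\pmod p$, we can take $\varepsilon'=\varepsilon$.
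\end{lemma}

\begin{proof}
The forms $\theta|\alpha$ and $F|\alpha^+$ have level prime to $p$. Hence, if $N'$ is prime to $p$ and sufficiently divisible, then $(h|\alpha)\|\delta=(h\|\alpha\delta\alpha^{-1})|\alpha$ for all $\delta\in\Gamma(N')$. So $h\mapsto h|\alpha$ maps $V(F)$ to $V(F|\alpha^+)$ and intertwines the actions of $\SL_2(\mathbb F_p)$ up to conjugation by $\alpha$. It therefore sends isotypic components to isotypic components.
\end{proof}

Choose representatives $\gamma\equiv1\pmod p$ for $\SL_2(\Z/N\Z)$. Every cusp of $\Gamma_0$ is represented by some $\gamma\infty$ or $\gamma\gamma_0\infty$. The maps $\gamma\mapsto\gamma^+$ and $\gamma\mapsto\gamma^+\gamma_1$ permute $\SL_2(\Z/N\Z)$ and the cusps of $\Gamma(N)$.

\section{Technical results for the new identities}\label{sec:techid}

Let $\sigma_p$ be the automorphism of $\Q(\zeta_N)$ that raises roots of unity to the $p$-th power.

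\begin{proposition}\label{prop:crit}
Let $F=(F_j)$ be a column vector of mock forms. Let $A=(A_j)$ be a column vector, of the same length, of linearly independent modular functions of level $N$ prime to $p$, holomorphic on $\mathbb H$ and with rational coefficients. Assume the following.
\begin{enumerate}
\item[(i)] For some matrix $\bM$ over $\Q(\zeta_N)$ and some $f_j\in\frac1N\Z$,
\begin{gather*}
F\|S=\bM F,\qquad A|S=\sigma_p(\bM)A,\\
F_j(\tau+2)=e(f_j)F_j(\tau),\qquad A_j(\tau+2)=e(pf_j)A_j(\tau).
\end{gather*}
\item[(ii)] With $F^\flat=\sigma_p(\bM)\bM^{-1}F$, the two sides of
\begin{equation}\label{eq:full}
F(p\tau)+F^\flat_{[0]}+2\sum_{r\in\mathcal C_+}F^\flat_{[r]}=A(\tau)\theta(\tau/p)
\end{equation}
have the same principal part at $\infty$.
\item[(iii)] At the cusp $1$, no $F_j$ has a pole, and each $A_j$ has order at least $-1/(8p)$.
\end{enumerate}
Then $F$ has level $N$, the vector $F^\flat$ is the one defined in the introduction, and the components of
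\[
\Delta:=D^+F-A(\tau)\theta(p\tau)
\]
are holomorphic modular forms. If $\Delta=0$, then \eqref{eq:full} holds.

Suppose in addition that $5\le p\le13$, that all primes dividing $N$ divide $6b$, and that the exponents of $u$ in $A_j$ have the form $\nu/(24b)$ with $\nu\equiv-p\pmod{24}$ and $\gcd(\nu,b)=1$. Then $\Delta_j=0$.
\end{proposition}

\begin{proof}
Write $A|\gamma=\rho_A(\gamma)A$ for $\gamma\in\Gamma_\theta$, and put $\rho:=\sigma_p^{-1}\circ\rho_A$. These representations are trivial on $\Gamma(N)$. By (i) we have $F\|\gamma=\rho(\gamma)F$ for the generators of $\Gamma_\theta$, hence for all $\gamma\in\Gamma_\theta$. So $F$ has level $N$.

The group $\mathrm{GL}_2(\Z/N\Z)$ acts on the modular functions of level $N$ over $\Q(\zeta_N)$, and $\sm100p$ acts as $\sigma_p$ on their coefficients \cite[Theorem 6.6, Proposition 6.9]{Sh}. Since $A$ has rational coefficients and $\gamma\sm100p=\sm100p\gamma^+$, we get $\rho_A(\gamma^+)=\sigma_p(\rho_A(\gamma))$, where $\gamma^+$ is read modulo $N$. Thus $\rho(\gamma^+)=\rho_A(\gamma)$. As $\gamma_1\equiv S^+S^{-1}$, it follows that $\rho(\gamma_1)=\sigma_p(\bM)\bM^{-1}$. This identifies $F^\flat$.

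We check that $\Delta$ has no pole at any cusp. By \eqref{eq:S}, $\kappa^{-1}\Delta\|\gamma_0$ is the difference of the two sides of \eqref{eq:full}, and $\Delta$ is the part of this difference with $p$-integral exponents. By (ii), neither has a principal part at $\infty$. Now let $\gamma\equiv1\pmod p$. If $\gamma\in\Gamma_\theta$, then $F(p\tau)$ and $A(\tau)\theta(p\tau)$ transform under $\gamma$ by the same scalar multiple of $\rho_A(\gamma)$. Lemma~\ref{lem:move} gives
\begin{equation}\label{eq:Delta}
\Delta|\gamma\doteq\rho_A(\gamma)\Delta.
\end{equation}
This settles all cusps that are $\Gamma_\theta$-equivalent to $\infty$.

If $\gamma\infty$ is equivalent to $1$, so are $\gamma^+\infty$ and $\gamma^+\gamma_1\infty$. By (iii), Lemma~\ref{lem:move} and \eqref{eq:S}, the form $D^+F$ has no pole at $\gamma\infty$ or $\gamma\gamma_0\infty$. At these two cusps $\theta(p\tau)$ has orders $p/8$ and $1/(8p)$, so $A(\tau)\theta(p\tau)$ has no pole there either. By Proposition~\ref{prop:known}(a), each $\Delta_j$ is a holomorphic form of level $Np$.

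For the last claim, \eqref{eq:Delta} shows that the exponents of $\Delta_j$ also have the form $\nu/(24b)$ with $\nu\equiv-p\pmod{24}$ and $\gcd(\nu,b)=1$. By Proposition~\ref{prop:known}(b), such a $\nu$ is a square or $p$ times a square. Then $-p\equiv1$ or $-p\equiv p\pmod{24}$, which is false.
\end{proof}

Condition (ii) holds in particular in the following situation.
\begin{enumerate}
\item[(ii$'$)] For each $j$, either $F_j$ and $A_j$ have no principal part, or their principal parts are $u^{-e}$ and $u^{-pe}$, where $p^2e<1$ and $-e$ is a quadratic nonresidue modulo $p$.
\end{enumerate}
Indeed, the polar terms of $F^\flat$ then belong to $\mathcal C_-$, and $\theta(\tau/p)=1+O(u^{1/p})$.

All our matrices $\bM$ are built from
\[
\bS_b(t):=\Big(\frac2{\sqrt b}\sin\frac{2\pi tjk}b\Big)_{1\le j,k\le(b-1)/2},\qquad b\in\{5,7\},\quad t\in\mathbb F_b^*.
\]
We extend vectors indexed by $1\le j\le(b-1)/2$ to odd functions of $j\in\mathbb F_b$. The entries of $\bS_b(t)$ equal $(e(tjk/b)-e(-tjk/b))/\sqrt{-b}$. Hence
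\begin{equation}\label{eq:matrices}
\bS_b(t)^2=1,\qquad\sigma_p\bS_b(t)=\bS_b\Big(\leg{-b}ppt\Big),\qquad\big(\bS_b(t')\bS_b(t)^{-1}F\big)_j=F_{jt'/t}.
\end{equation}

We transform theta series by Poisson summation. If $\varphi$ has period $P$ and $\widehat\varphi(y):=\sum_{x\bmod P}\varphi(x)e(xy/P)$, then
\begin{equation}\label{eq:Poisson}
\Big(\sum_{x\in\Z}\varphi(x)u^{x^2/K}\Big)\Big\|S=\frac{\sqrt K}P\sum_{y\in\Z}\widehat\varphi(y)u^{Ky^2/P^2}.
\end{equation}
For $f\in\{3,4,8,24\}$ let $\chi_f:=\leg{-f}{\cdot}$, and put
\[
\vartheta^{f,b}_j(\tau):=\sum_{x\equiv j\ (\mathrm{mod}\ b)}\chi_f(x)u^{x^2/(fb)}.
\]
For odd $s$ with $0<s<b$, the triple and quintuple product identities give
\begin{gather}
\vartheta^{4,b}_s=\chi_4(s)u^{s^2/4b}\Theta(u^{b-s};u^{2b}),\qquad
\vartheta^{8,b}_s=\chi_8(s)u^{s^2/8b}\Theta\big((-u)^{(b-s)/2};-u^b\big),\notag\\
\vartheta_1^{24,7}=u^{1/168}Q(u;-u^7).\label{eq:products}
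\end{gather}

\begin{lemma}\label{lem:thetas}
We have $\vartheta^{f,b}\|S=\bS_b(t)\vartheta^{f,b}$ with $t=-\chi_f(b)/f$. In particular $t=2$ for $(f,b)=(8,5)$, $(4,7)$, $(24,7)$, and $t=1$ for $(f,b)=(8,7)$. At the cusp $1$, the components of $\vartheta^{8,b}$ have order at least $1/(4b)$, and those of $\vartheta^{24,7}$ have order at least $1/21$.
\end{lemma}

\begin{proof}
Take $K=P=fb$ in \eqref{eq:Poisson}. The Chinese remainder theorem gives $\widehat\varphi(y)=i\sqrt f\,\chi_f(b)\chi_f(y)e(\bar fjy/b)$, where $f\bar f\equiv1\pmod b$. This proves the first claim. Next,
\[
\vartheta_j^{8,b}(\tau+1)\doteq\vartheta_j^{4,b}(\tau/2),\qquad
\vartheta_j^{24,7}(\tau+1)\doteq\sum_{x\equiv j\ (7),\ x\text{ odd}}\chi_3(x)u^{x^2/168}.
\]
Under $S$ the first series becomes a combination of the $\vartheta_k^{4,b}(2\tau)$. For the second, \eqref{eq:Poisson} with $P=42$ gives a series in $q^{y^2/21}$, and $\widehat\varphi(0)=0$.
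\end{proof}

\section{Technical results for the bounds}\label{sec:techbound}

In this section $F$ is a mock form of level $N$ prime to $p$, and $H:=D^\varepsilon F$ is a theta quotient.

\begin{proposition}\label{prop:factor}
After $N$ is replaced by a multiple prime to $p$, we have $H=A(\tau)B(p\tau)$. Here $A$ and $B$ are theta quotients of level $N$, the weight of $A$ is an integer, and $B$ is a constant multiple of a Siegel product.
\end{proposition}

\begin{proof}
The function $t:=H/\theta(p\tau)$ is invariant under $\Gamma_0$ and has no zeros or poles in $\mathbb H$. Let $A$ and $B_1$ be Siegel products of level $N$. By \eqref{eq:g0}, the orders of $A(\tau)B_1(p\tau)$ at $\gamma\infty$ and $\gamma\gamma_0\infty$ are
\[
\ord A|\gamma+p\ord B_1|\gamma^+\qquad\text{and}\qquad\ord A|\gamma+p^{-1}\ord B_1|\gamma^+\gamma_1.
\]
Their difference is obtained from the orders of $B_1$ by the operator $p-p^{-1}\pi$, where $\pi$ is a permutation of the cusps. This operator is invertible over $\Q$. By Proposition~\ref{prop:known}(e), we can choose first $B_1$ and then $A$ so that these orders agree with those of $t$. A power of $t/(A(\tau)B_1(p\tau))$ is then a modular form without zeros or poles, even at the cusps, so it is constant. After scaling $F$, we have $t=A(\tau)B_1(p\tau)$, where $A$ and $B_1$ have rational weights $w$ and $-w$.

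We show that $w\in\Z$. By \eqref{eq:g0}, up to a root of unity,
\[
\kappa^{-1}H\|\gamma_0=p^{w}\,(A|\gamma_0)(\tau)\,(B_1|\gamma_1)(\tau/p)\,\theta(\tau/p).
\]
Fix a valuation of $\overline\Q$ that takes the value $1$ at $p$. Since $p$ is unramified in $\Q(\zeta_N)$, every nonzero coefficient on the right has valuation in $w+\Z$. By \eqref{eq:S}, one of these coefficients is $\varepsilon$ times the leading coefficient of $H$, which has valuation $0$. Hence $w\in\Z$.

Now $A$ transforms in weight $w$ under $\Gamma(N)$ by a character $\nu$ of finite order. Likewise $B_1(p\tau)$ transforms in weight $-w$ under $\Gamma':=\sm p001^{-1}\Gamma(N)\sm p001$ by a character $\nu'$ of finite order. On $\Gamma(N)\cap\Gamma'=\Gamma_0$ we have $\nu\nu'=1$. The amalgam $\Gamma(N)*_{\Gamma_0}\Gamma'$ is the principal congruence subgroup of level $N$ in $\SL_2(\Z[1/p])$ \cite[II.1.4]{Se}, so $\nu$ and $\nu'^{-1}$ extend to one character of that group. Every subgroup of finite index in $\SL_2(\Z[1/p])$ contains a principal congruence subgroup of level prime to $p$ \cite{Me}. Thus $A$ and $B_1$ have level prime to $p$, and we take $B:=\theta B_1$.
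\end{proof}

Let $k\in\frac12+\Z$ be the weight of $B$. For each representative $\gamma\equiv1\pmod p$ of $\SL_2(\Z/N\Z)$, put
\begin{gather*}
a:=\max(0,-\ord A|\gamma),\qquad \beta:=\ord B|\gamma^+,\qquad\beta^\flat:=\ord B|\gamma^+\gamma_1,\\
m:=\max(0,-\ord F|\gamma^+),\qquad m^\flat:=\max(0,-\ord F|\gamma^+\gamma_1).
\end{gather*}
Let $\beta^*$ be the least exponent of $B|\gamma^+\gamma_1$ that is a $p$-unit. As functions of $\gamma$, $m^\flat$ and $\beta^\flat$ are permutations of $m$ and $\beta$.

\begin{lemma}\label{lem:cusps} For every $\gamma$ the following statements hold.
\begin{enumerate}
\item The terms of $B|\gamma^+\gamma_1$ with exponent divisible by $p$ add up to a nonzero multiple of $(B|\gamma^+)(p^2\tau)$. The exponent $\beta^*$ exists, and $\beta^\flat=\min(p^2\beta,\beta^*)$.
\item We have $\beta\ge0$.
\item We have $pa\le\beta^*+m^\flat$ and $p^2m\le\max(pa,m^\flat)$.
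\item If $q^{-e}$ occurs in $A|\gamma$ and $e>0$ is a $p$-unit, then $pe\le\beta^\flat+m^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:move}, the triple $(F|\gamma^+,A|\gamma,B|\gamma^+)$ again satisfies \eqref{eq:AB}. So in (1), (3) and (4) we may take $\gamma=1$. Applying $\gamma_0$ to \eqref{eq:AB} and using \eqref{eq:S}, we get
\[
\varepsilon A(\tau)B(p\tau)+2\sum_{r\in\mathcal C_\varepsilon}F^\flat_{[r]}=c\,A(\tau)\sum_r(B|\gamma_1)_{[r]}
\]
with $c\neq0$. We separate the terms according to $r$. This gives
\begin{equation}\label{eq:parts}
c(B|\gamma_1)_{[0]}=\varepsilon B(p\tau),\qquad cA\cdot(B|\gamma_1)_{[r]}=2F^\flat_{[r]}\quad(r\in\mathcal C_\varepsilon),
\end{equation}
and $(B|\gamma_1)_{[r]}=0$ for $r\in\mathcal C_{-\varepsilon}$. The $F^\flat_{[r]}$ in \eqref{eq:parts} are nonzero by Lemma~\ref{lem:D}. This proves (1).

By (1) we have $\min\beta\le p^2\min\beta$, where the minimum is over all $\gamma$. This proves (2).

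Take $r\equiv\beta^*$ in \eqref{eq:parts}. Then $\ord A+\beta^*/p\ge-m^\flat/p$, which is the first inequality in (3). The second follows from (2) and
\begin{equation}\label{eq:solve}
F(p\tau)=A(\tau)B(p\tau)-\varepsilon F^\flat_{[0]}.
\end{equation}

For (4) we may take $e$ maximal. The least $p$-unit exponent in $A(\tau)B(p\tau)$ is then $p\beta-e$. By \eqref{eq:solve} it occurs in $F^\flat_{[0]}$, so $pe\le p^2\beta+m^\flat$. Also $pe\le\beta^*+m^\flat$ by (3). Now use (1).
\end{proof}

By (3) we have $p^2m\le\beta^*+m^\flat$. Averaging over $\gamma$ gives
\begin{equation}\label{eq:means}
\langle m\rangle\le\frac{\langle\beta^*\rangle}{p^2-1},\qquad\langle a\rangle\le\frac{p\,\langle\beta^*\rangle}{p^2-1}.
\end{equation}
The same inequalities hold with maxima in place of means. The next lemma bounds $\langle\beta^*\rangle$ independently of $p$ and $N$.

\begin{lemma}\label{lem:modp}
If $p\ge5$, then $\langle\beta^*\rangle\le(k+4)/12$.
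\end{lemma}

\begin{proof}
Let $\partial:=q\,d/dq$, and fix a prime $\mathfrak p$ of $\Q(\zeta_N)$ above $p$. The logarithmic derivatives of the $B|\gamma$ have coefficients in $\Q(\zeta_N)$ with bounded denominators. Choose $n\in\Z$ such that the number $k':=p^{n}k$ and all the series
\[
E_\gamma:=p^{n}\,\frac{\partial(B|\gamma)}{B|\gamma}
\]
are $\mathfrak p$-integral, but not all divisible by $\mathfrak p$. Let $\mathcal E_2$ and $\mathcal E_4$ be the normalized Eisenstein series. Since $B$ has no zeros in $\mathbb H$, the functions
\[
h_\gamma:=k'\mathcal E_2-12E_\gamma\qquad\text{and}\qquad R_\gamma:=k'\partial E_\gamma-E_\gamma^2
\]
are the translates by $\gamma$ of holomorphic modular forms for $\Gamma(N)$, of weights $2$ and $4$.

Suppose that all $E_\gamma$ vanish modulo $\mathfrak p$. Then $k'$ is a unit and
\[
h_\gamma^2-k'^2\mathcal E_4\equiv k'^2(\mathcal E_2^2-\mathcal E_4)=-288k'^2q+\cdots.
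\]
This form of weight $4$ has order $1$ modulo $\mathfrak p$ at every cusp, which contradicts Proposition~\ref{prop:known}(d). So some $E_\gamma$ is nonzero modulo $\mathfrak p$.

For this $\gamma$ we claim that $R_\gamma\not\equiv0$. This is clear if $k'\equiv0$. Otherwise $R_\gamma\equiv0$ would give $\partial(1/E_\gamma)\equiv-1/k'$, whereas a series in the image of $\partial$ has no constant term.

Now let $\gamma$ be any representative, and put $g:=\beta^*-\beta^\flat$. If $g>0$, Lemma~\ref{lem:cusps}(1) gives $B|\gamma^+\gamma_1\doteq(B|\gamma^+)(p^2\tau)\,(1+O(q^g))$. Hence
\[
E_{\gamma^+\gamma_1}=p^2E_{\gamma^+}(p^2\tau)+O(q^g).
\]
So $R_{\gamma^+\gamma_1}$ has order at least $g$ modulo $\mathfrak p$, and this is trivially true when $g=0$. Proposition~\ref{prop:known}(d) yields $\langle g\rangle\le1/3$. Since $\langle\beta^\flat\rangle=k/12$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:fifth}}\label{sec:fifth}

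We apply Proposition \ref{prop:crit} with $p=7$, $b=5$ and
\[
F:=\big(u^{-1/120}\phi_0(u),\ u^{-49/120}\phi_1(u)\big),\qquad A:=\vartheta^{8,5}/\eta.
\]
By \eqref{eq:products},
\[
A_1=u^{-7/120}\frac{\Theta(u^2;-u^5)}{(u^2;u^2)_\infty},\qquad A_2=-u^{17/120}\frac{\Theta(-u;-u^5)}{(u^2;u^2)_\infty}.
\]
Zwegers' transformation law \cite[Proposition 4.13]{Zw1} shows that $F\|S=\bS_5(1)F$. It also shows that $F|TS$ is an invertible matrix times
\[
\Psi:=\big(q^{-1/60}\psi_0(q),\ q^{11/60}\psi_1(q)\big),
\]
which has no principal part.

By \eqref{eq:matrices} we have $\sigma_7\bS_5(1)=\bS_5(2)$, and $7\cdot(-49)\equiv17\pmod{120}$. So (i) holds by Lemma~\ref{lem:thetas}. Condition (ii$'$) holds with $e=1/120$, since $49<120$ and $-1/120\equiv-1\pmod7$. Condition (iii) holds since $1/20>1/24$. The exponents $-7/120$ and $17/120$ satisfy the last hypothesis of the proposition. Hence $D^+F=A(\tau)\theta(7\tau)$, where $F^\flat=(F_2,-F_1)$ by \eqref{eq:matrices}.

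Writing $q$ for $u$, the two components give \eqref{eq:5a} and \eqref{eq:5b}. The first component of \eqref{eq:full}, with $u=q^7$, reads
\[
\phi_0(q^{49})+\sum_n\Big(1+\leg n7\Big)\phi_1[n]q^n=\oT_{1,2}\frac{\Theta(q^{14};-q^{35})}{\Theta_{14}}.
\]
The quadratic Gauss sum turns this into \eqref{eq:5e}.

For the remaining identities we move to the cusp $1$. Choose $\gamma\equiv1\pmod7$ with $\gamma\equiv TS\pmod2$. Then $F|\gamma^+$ and $F|\gamma^+\gamma_1$ are invertible matrices times $\Psi$, and $\theta|\gamma^+\doteq q^{1/8}\oT_{1,4}$. By the proof of Lemma~\ref{lem:thetas}, the components of $A|\gamma$ are combinations of
\[
q^{1/120}\Theta_{4,10}/\Theta_1\qquad\text{and}\qquad q^{49/120}\Theta_{2,10}/\Theta_1.
\]
Lemma \ref{lem:move} now expresses $D^+\Psi$ in terms of these products. Comparing exponents modulo $1$, we find constants $c_1,\dots,c_4$ with
\begin{align*}
q^{-1}\psi_0(q^7)+c_1\sum_n\psi_1[7n+6]q^n&=c_2\,\oT_{7,28}\Theta_{4,10}/\Theta_1,\\
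q\,\psi_1(q^7)+c_3\sum_n\psi_0[7n+2]q^n&=c_4\,q\,\oT_{7,28}\Theta_{2,10}/\Theta_1.
\end{align*}
The definitions give $\psi_1[6]=2$, $\psi_1[48]=17$, $\psi_0[9]=1$ and $\psi_0[16]=2$. The coefficients of $q^0$ and $q^6$ in the first line give $2c_1=c_2$ and $1+17c_1=8c_2$. The coefficients of $q$ and $q^2$ in the second give $1+c_3=c_4$ and $2c_3=c_4$. Hence $(c_1,c_2,c_3,c_4)=(-1,-2,1,2)$, which proves \eqref{eq:5c} and \eqref{eq:5d}. \qed

\section{Proofs of Theorems \ref{thm:seventh} and \ref{thm:products}}\label{sec:others}

Here $b=7$. For each $j$ we let $x_j$ be an integer prime to $6$ with $x_j\equiv j\pmod7$. Note that $x_j^2\equiv1\pmod{24}$.

\begin{proof}[Proof of Theorem \ref{thm:seventh}]
The vector
\[
M(\tau):=\big(q^{-1/168}\mathcal F_0(q),\ -q^{-25/168}\mathcal F_1(q),\ q^{47/168}\mathcal F_2(q)\big)
\]
satisfies $M\|S=\bS_7(3)M$ and $M_j(\tau+1)=e(-x_j^2/168)M_j(\tau)$; see \cite[\S4.3]{Zw1} and \cite{Za}. Put
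\[
F_j:=M_j(2\tau)+\vartheta^{4,7}_{5j}(\tau)\frac{\eta(2\tau)}{\eta(\tau)},\qquad
\widetilde F_j:=\frac12\Big(M_j(\tau/2)+\vartheta_j^{4,7}(\tau)\frac{\eta(\tau/2)}{\eta(\tau)}\Big).
\]
By \eqref{eq:products},
\[
F=\big(u^{-1/42}G_0(u),\ -u^{-25/42}G_1(u),\ u^{47/42}G_2(u)\big).
\]
Lemma \ref{lem:thetas} and the congruence $2\cdot5\equiv3\pmod7$ give $F\|S=\sqrt2\,\bS_7(3)\widetilde F$. On the product side, put
\begin{align*}
A_j&:=\frac1{\eta(2\tau)}\sum_{x\equiv j\ (7)}(-1)^{x+1}\chi_3(x)u^{x^2/21},\\
\widetilde A_j&:=\frac1{\eta(\tau/2)}\sum_{x\equiv j\ (7),\ x\text{ odd}}\chi_3(x)u^{x^2/84}.
\end{align*}
The quintuple product identity gives
\[
(u^4;u^4)_\infty A=\big(u^{-5/42}Q(u^3;u^{14}),\ u^{1/42}Q(u;u^{14}),\ u^{25/42}Q(u^5;u^{14})\big).
\]
We apply \eqref{eq:Poisson} to the sum in $A_j$, with $K=21$ and $P=42$. Here $\widehat\varphi(y)$ equals $2i\sqrt3\,\chi_3(y)e(-jy/7)$ for odd $y$ and vanishes for even $y$. Hence $A|S=\sqrt2\,\bS_7(1)\widetilde A$.

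We use Proposition \ref{prop:crit} with $p=5$ and the six-dimensional vectors $(F,\widetilde F)$ and $(A,\widetilde A)$. Since $\sigma_5\sqrt2=-\sqrt2$ and $\sigma_5\bS_7(3)=-\bS_7(1)$, the $S$-matrices are related as in (i). Modulo $1$, the exponents of $u$ in $F_j$, $\widetilde F_j$, $A_j$, $\widetilde A_j$ are
\[
-\frac{x_j^2}{42},\qquad-\frac{x_j^2}{168},\qquad\frac{2x_j^2-7}{42}\equiv-\frac{5x_j^2}{42},\qquad\frac{2x_j^2-7}{168}\equiv-\frac{5x_j^2}{168}.
\]
So (i) holds, and the six functions $A_j,\widetilde A_j$ are linearly independent. The only principal parts are $u^{-1/42}$, $u^{-1/168}$, $u^{-5/42}$, $u^{-5/168}$, in $F_1$, $\widetilde F_1$, $A_1$, $\widetilde A_1$ respectively. As $25<42$ and both $-42$ and $-168$ are nonresidues modulo $5$, condition (ii$'$) holds.

It suffices to check (iii) for $F$ and $A$, because $S$ maps $1$ to $-1$. Up to a constant factor, replacing $\tau$ by $\tau+1$ changes the sign of the second summand of $F_j$. So the components of $F|TS$ are combinations of the functions
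\[
M_j(\tau/2)-\vartheta_j^{4,7}(\tau)\eta(\tau/2)/\eta(\tau),
\]
which have no principal parts. Also $A_j(\tau+1)\doteq\vartheta^{3,7}_j(\tau)/\eta(2\tau)$. By Lemma~\ref{lem:thetas}, the exponents of $u$ in $A|TS$ are at least $1/21-1/24>0$. Thus (iii) holds.

Since $2x_j^2-7\equiv-5\pmod{24}$, the last three components of $\Delta$ vanish. By \eqref{eq:Delta} with $\gamma\equiv S\pmod N$, so do the first three. Hence $D^+F=A(\tau)\theta(5\tau)$. By \eqref{eq:matrices} we have $F^\flat_j=F_{5j}$, that is, $F^\flat=(-F_2,F_3,F_1)$. The three components give \eqref{eq:7a}--\eqref{eq:7c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Weber's function $\mathfrak f:=u^{-1/24}(-u;u^2)_\infty$ is invariant under $S$ and vanishes at the cusp $1$. Put
\[
F:=\mathfrak f\,\vartheta^{4,7}=\big(u^{-1/168}P_1(u),\ -u^{143/168}P_5(u),\ -u^{47/168}P_3(u)\big).
\]
Then $F\|S=\bS_7(2)F$ and $f_j=(6x_j^2-7)/168$, and $F$ has no pole at the cusp $1$.

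For $p=11$ we take $A:=\vartheta^{8,7}/\eta$. We have $\sigma_{11}\bS_7(2)=\bS_7(1)$, and the exponents of $u$ in $A_j$ are congruent to $(3x_j^2-14)/168\equiv11f_j$ modulo $1$. So (i) holds. Condition (ii$'$) holds with $e=1/168$, since $121<168$ and $-1/168\equiv7\pmod{11}$. Condition (iii) holds since $1/28-1/24>-1/88$. Finally $3x_j^2-14\equiv-11\pmod{24}$, so $\Delta=0$. As $F_1^\flat=F_4=-F_3$, the first component is \eqref{eq:11}.

For $p=13$ we take $A:=\vartheta^{24,7}/\eta$. We have $\sigma_{13}\bS_7(2)=\bS_7(2)$, and the exponents of $u$ in $A_j$ are congruent to $(x_j^2-14)/168\equiv13f_j$ modulo $1$. So (i) holds and $F^\flat=F$. Now $-1/168\equiv1\pmod{13}$ is a residue. Both sides of \eqref{eq:full} have the principal part
\[
u^{-13/168}+2u^{-1/2184}=u^{-13/168}(1+2u^{1/13})
\]
in the first component and none in the others. So (ii) holds. Condition (iii) holds since $1/21>1/24$. Finally $x_j^2-14\equiv-13\pmod{24}$, so $\Delta=0$. The first component is \eqref{eq:13}.
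\end{proof}

\section{Proofs of Theorems \ref{thm:structure} and \ref{thm:bound}}\label{sec:main}

We keep the notation of Section \ref{sec:techbound}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Proposition \ref{prop:factor} gives \eqref{eq:AB}, and $B$ is holomorphic by Lemma~\ref{lem:cusps}(2). In particular $k\ge1/2$. Let $p\ge7$. Since $A$ has weight $1/2-k$, the valence formula, \eqref{eq:means} and Lemma~\ref{lem:modp} give
\[
\frac{k-1/2}{12}\le\langle a\rangle\le\frac7{48}\cdot\frac{k+4}{12}.
\]
Thus $k\le52/41$, so $k=1/2$. Proposition \ref{prop:known}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
A mock form with nonzero shadow has a pole by Proposition~\ref{prop:known}(a). We may assume $p\ge17$, so that $k=1/2$ and $A$ has weight $0$. If $A$ were constant, Lemma~\ref{lem:cusps}(3) would give $p^2\max m\le\max m$, and $F$ would have no pole. So $A$ is nonconstant.

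We prove (1). Proposition \ref{prop:known}(c), \eqref{eq:means} and Lemma \ref{lem:modp} give
\[
\frac{325}{32768}\le\langle a\rangle\le\frac38\cdot\frac p{p^2-1}.
\]
This fails for $p\ge41$.

We prove (2). For $p$-integral $r$ and $s$, put
\[
\theta_{r,s}:=\sum_{n\in\Z}e(sn)q^{(r+n)^2/2},\qquad Q_{r,s}:=\sum_{n\in\Z}\leg{12}ne(sn)q^{3(r+n/6)^2/2}.
\]
Up to constant factors, each of these two families is stable under $\SL_2(\Z)$. A classical $B$ is a constant multiple of a member of one of them, evaluated at $\mu\tau+\nu$, where $\mu$ is a positive $p$-unit and $\nu$ is $p$-integral. These series have periods prime to $p$, so we may assume that $p\mid\nu$. By Lemma~\ref{lem:move}, we may therefore assume that $B=\theta_{r,s}$ or $B=Q_{r,s}$. If some translate of $B$ is a multiple of $\theta_{0,1/4}(\tau)=\theta_{0,1/2}(4\tau)$, we use Lemma~\ref{lem:move} again to arrange that $B=\theta_{0,1/2}$.

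We claim that now, for all $\gamma$,
\begin{equation}\label{eq:pointwise}
\beta^\flat\le\tfrac16\qquad\text{and}\qquad\beta^*\le\tfrac12.
\end{equation}
The exponents of a translate of $B$ are $x^2/2$ with $x\in r+\Z$, or $3x^2/2$ with $x\in r\pm\frac16+\Z$. Let $x$ and $x'$ be two consecutive indices of least absolute value, with $|x|\le|x'|$. In the first case $|x|\le1/2$ and $|x'|\le1$. In the second case $|x|\le1/3$ and $|x'|\le1/2$. The terms indexed by $\pm x$ cancel only if the whole series vanishes. This gives the first bound, and also the second if $x$ is a $p$-unit.

If $p\mid x$, then $x'$ is a $p$-unit. Its term can cancel only if $-x'$ is also an index, which forces $r\in\frac16\Z$ and hence $x=0$. In the second case we then have $x'=\pm1/3$, and $-x'$ is not an index. In the first case cancellation occurs only for $\theta_{0,1/4}$, which we have excluded. This proves \eqref{eq:pointwise}.

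By \eqref{eq:means} for maxima, and since $p\ge17$, we get
\begin{equation}\label{eq:small}
\max m\le\frac1{576},\qquad\max a\le\frac{17}{576}<\frac1{24}.
\end{equation}
So $A\eta$ is a cusp form of weight $1/2$, and it is not a multiple of $\eta$. By Proposition~\ref{prop:Sk}, some translate of $A$ contains the term $q^{-e}$ with
\[
e=\frac1{24}-\frac1{4L}=\frac{L-6}{24L}\ge\frac1{60},\qquad L\ge10.
\]
If $e$ were a $p$-unit, Lemma \ref{lem:cusps}(4) would give $e\le\frac1{17}\left(\frac16+\frac1{576}\right)<\frac1{60}$. Hence $p$ divides $L-6$, and $L\ge23$. But then $e\ge17/552$, which contradicts \eqref{eq:small}. Therefore $p\le13$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no. 20, 1005--1011.

\bibitem{An} N. Andersen, \emph{Vector-valued modular forms and the mock theta conjectures}, arXiv:1604.05294.

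\bibitem{ABV} G. E. Andrews and B. C. Berndt, \emph{Ramanujan's Lost Notebook, Part V}, Springer, 2018.

\bibitem{AM} M. Aronia and E. T. Mortenson, \emph{Appell function proofs of recent and old mock theta function identities}, arXiv:2605.05186.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{CCG} D. Chen, R. Chen and F. Garvan, \emph{Congruences modulo powers of $5$ and $7$ for the crank and rank parity functions and related mock theta functions}, arXiv:2407.07107.

\bibitem{C1} Y.-S. Choi, \emph{Tenth order mock theta functions in Ramanujan's lost notebook}, Invent. Math. \textbf{136} (1999), 497--569.

\bibitem{C2} Y.-S. Choi, \emph{Tenth order mock theta functions in Ramanujan's lost notebook II}, Adv. Math. \textbf{156} (2000), 180--285.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory}, Springer, 1991.

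\bibitem{Ga} F. Garvan, \emph{New fifth and seventh order mock theta function identities}, arXiv:1907.04803.

\bibitem{GN} F. Garvan and H. Nath, \emph{$2$- and $3$-dissections of second-, sixth-, and eighth-order mock theta functions}, arXiv:2603.24646.

\bibitem{HW} J. A. Harvey and Y. Wu, \emph{Hecke relations in rational conformal field theory}, J. High Energy Phys. (2018), no. 9, 032.

\bibitem{Ka} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{KL} D. S. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem{Me} J. Mennicke, \emph{On Ihara's modular group}, Invent. Math. \textbf{4} (1967), 202--228.

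\bibitem{M1} E. T. Mortenson, \emph{On the tenth-order mock theta functions}, J. Aust. Math. Soc. \textbf{104} (2018), 44--62.

\bibitem{M2} E. T. Mortenson, \emph{On Ramanujan's lost notebook and new tenth-order like identities for second-, sixth-, and eighth-order mock theta functions}, arXiv preprint, 2022.

\bibitem{Sel} A. Selberg, \emph{\"Uber die Mock-Thetafunktionen siebenter Ordnung}, Arch. Math. Naturvid. \textbf{41} (1938), 3--15.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 27--67.

\bibitem{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem{Sk} N.-P. Skoruppa, \emph{\"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts}, Bonner Math. Schriften \textbf{159}, 1985.

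\bibitem{St} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem{Vi} M.-F. Vign\'eras, \emph{Facteurs gamma et \'equations fonctionnelles}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 79--103.

\bibitem{Za} D. Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009), 143--164.

\bibitem{Zw1} S. P. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\bibitem{Zw2} S. P. Zwegers, \emph{The tenth-order mock theta functions revisited}, Bull. Lond. Math. Soc. \textbf{42} (2010), 301--311.

\end{thebibliography}

\end{document}
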